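# Fair voting without ties: a superpolylogarithmic bound in Isbell's conjecture, and its failure for three candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which electorate sizes is there a voting rule that always elects one winner, treats the candidates symmetrically, and gives all voters identical roles? For two candidates, Isbell conjectured in 1960 that no such rule exists on $2^ab$ voters, $b$ odd, once $a$ is large in terms of $b$. The best previous constructions reach $a$ of order $(\log b)^2$. We reach $a\ge\exp(c(\log b)^{1/3})$, and prove the same bound for every prime in the generalized conjecture of Cameron, Frankl and Kantor. We also show that the analogue of Isbell's conjecture is false for every number of candidates greater than two. For example, fair rules for up to ten candidates exist on $253\cdot12^k$ voters for every $k$.

## 1. Introduction

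Suppose $n$ voters each rank $m$ candidates. A *rule* assigns a single winner to every profile of rankings. It is *neutral* if it commutes with relabeling the candidates, and *Pareto* if it never elects a candidate to whom everyone prefers the same other candidate. It is *anonymous* if it is invariant under all permutations of the voters.

Moulin [10] proved that an anonymous, neutral, Pareto rule exists if and only if $n$ has no prime factor $\le m$. Xia [13] determined when anonymity and neutrality conflict for many ballot formats, and constructed rules that violate them at as few profiles as possible.

Voters can be treated exactly alike, at every profile, without full anonymity. A rule is *equitable* if the group of voter permutations that leave it invariant is transitive [1, 7]. Call $n$ **$m$-fair** if there is an equitable, neutral, Pareto rule for $n$ voters and $m$ candidates. We ask how much of Moulin's obstruction survives.

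This is a question about derangements, that is, permutations without fixed points. By Proposition 1 below, $n$ is $m$-fair if and only if some transitive group of degree $n$ has no derangement of $p$-power order for any prime $p\le m$. For $m=2$ this observation is Isbell's [7].

For a prime $p\nmid b$, let $I_p(b)\le\infty$ be the least $a_0$ such that, for all $a\ge a_0$, every transitive group of degree $p^ab$ has a derangement of $p$-power order. *Isbell's conjecture* [7] says that $I_2(b)$ is always finite. Cameron, Frankl and Kantor [3] conjectured the same for every $p$.

### Previous results

- Cameron, Frankl and Kantor [3] showed that $I_2(1)=1$ and $I_2(3)=2$.
- Cameron, Ellis and Raynaud [2] gave logarithmic lower bounds, such as $I_p(p^d-1)\ge d$.
- The best lower bound I know of is due to Spiga [12], building on work of Suzuki; see [2, §3]. It gives $I_2(2^r-1)\ge(r-1)^2+1$ for odd primes $r$, and a similar bound of order $(\log b)^2$ for every $p$.
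- Fein, Kantor and Schacher [5] proved that every transitive group of degree $n>1$ has a derangement of prime-power order. Hence an $m$-fair $n>1$ has a prime factor greater than $m$.

Equitable rules with more than two candidates are studied by Kivinen [8]. Dhar, Mittal and Thomas [4] solved the two-candidate existence problem for weaker notions of fairness based on power indices. Harper [6] surveys the group theory.

### New results

**Theorem A.** *For every prime $p$ there is a constant $C$ with the following property. For every $L\ge1$ there is a solvable transitive group of degree $p^ab$, where*
$$p\nmid b,\qquad a\ge p^L,\qquad b\le p^{CL^3},$$
*that has no derangement of $p$-power order. Consequently, for some $c=c(p)>0$ and infinitely many $b$,*
$$I_p(b)\ \ge\ \exp\big(c(\log b)^{1/3}\big).$$

Thus no power of $\log b$ bounds Isbell's function. Also, infinitely many $2$-fair $n$ have odd part at most $\exp(O((\log\log n)^3))$. In Spiga's examples the odd part is about $2^{\sqrt{\log_2n}}$. Theorem A does not decide Isbell's conjecture itself.

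Call an integer *$m$-smooth* if all its prime factors are at most $m$. The direct $m$-candidate analogue of Isbell's conjecture would say that, for fixed $b$, only finitely many $m$-smooth $s$ make $bs$ an $m$-fair number. This is false for every $m\ge3$.

**Theorem B.** *Let $m\ge3$, and let $\ell\ge23$ be a prime such that $b=\ell(\ell-1)/2$ is coprime to $m!$. Then:*

1. *$b\cdot12^k$ is $m$-fair for every $k\ge0$.*
2. *Every $m$-smooth integer divides an $m$-smooth integer $s$ such that $bs$ is $m$-fair.*

Suitable primes exist by Dirichlet's theorem: take $\ell\equiv-1\pmod{2\cdot m!}$. For $m\le10$ we can take $\ell=23$, which gives $b=253$.

### The idea

We build the groups one layer at a time. If an element acts trivially on a layer, it has a free choice of fixed point there. That choice can be spent to make the element act trivially on a new layer of about the same size. To make the layers grow, we use the same layer twice.

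In Theorem B the two uses belong to different primes, so they never compete. In Theorem A, any element that needs the first use is *marked* by a character. A marked element acts on later layers with very small coinvariants, and so finds fixed points there by pigeonhole, at little cost.

## 2. Rules and derangements

**Proposition 1.** *For $m\ge2$, the following are equivalent.*

1. *$n$ is $m$-fair.*
2. *Some transitive $G\le S_n$ has no derangement of $p$-power order for any prime $p\le m$.*

*When they hold, every anonymous and neutral rule that allows ties can be refined to an equitable, neutral, single-winner rule.*

*Proof.* Assume (1), and let $G$ be the symmetry group of a fair rule. Suppose $g\in G$ is a derangement of $p$-power order with $p\le m$. Every cycle length of $g$ is divisible by $p$. Fix a ranking $R$, and let $\sigma$ cyclically permute its top $p$ candidates. Choose a voter $v$ in each cycle of $g$, and give $g^iv$ the ballot $\sigma^iR$. The resulting profile satisfies $\sigma P=g^{-1}P$, so its winner is fixed by $\sigma$. But every voter prefers the $p$ candidates moved by $\sigma$ to that winner, a contradiction.

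Assume (2). We claim that $S_m$ acts freely on the set of $G$-orbits of profiles. Otherwise $\sigma P=gP$ for some $g\in G$ and some $\sigma$ of prime order $p\le m$. Since $S_m$ acts freely on rankings, every cycle length of $g$ is divisible by $p$. Then some power of $g$ is a derangement of $p$-power order, a contradiction.

Fix an ordering of the $G$-orbits. For each ranking $R$ occurring in $P$, let $\sigma_R$ be the relabeling that turns $R$ into $1\succ\dots\succ m$. By freeness, the profiles $\sigma_RP$ lie in distinct $G$-orbits. Let $t(P)$ be the $R$ that gives the first of these orbits. Then $t(gP)=t(P)$ and $t(\sigma P)=\sigma t(P)$.

Breaking ties according to $t(P)$ gives the required refinement. Applied to the Borda rule, it gives a Pareto rule. ∎

This tie-breaking adapts Xia's most-favorable-permutation method [13], with $G$-orbits in place of histograms. Any refinement of Borda is also monotone, because raising a Borda winner makes it the unique Borda winner. So all our fair rules can be taken to be monotone.

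## 3. Building groups by moves

Fix a set $\Pi$ of primes. Call a group element *relevant* if its order is a power of a prime in $\Pi$. This includes the identity.

A **model** is a pair $(\Gamma,\Sigma)$, where $\Gamma$ is a finite solvable group and $1\in\Sigma\subseteq\Gamma$.

A **realization** of index $n$ consists of a finite solvable group $G$, a subgroup $H$ of index $n$, and a surjective homomorphism $\alpha:H\to\Gamma$. We require every relevant element of $G$ to be conjugate to an element of $\alpha^{-1}(\Sigma)$.

Suppose $\Sigma$ lies in a subgroup $S\le\Gamma$. Every relevant element of $G$ then fixes a coset of $\alpha^{-1}(S)$. Relevant elements of a quotient of $G$ lift to relevant elements of $G$. Therefore:

> **(∗)** A realization of index $n$ gives a solvable transitive group of degree $n\,|\Gamma:S|$ with no relevant derangement.

A **move** $(\Gamma,\Sigma)\to(\Gamma',\Sigma')$ of index $d$ consists of a finite solvable group $E=N\rtimes\Gamma$, a subgroup $E'$ of index $d$, and a surjective homomorphism $\beta:E'\to\Gamma'$. We require every relevant element of $E$ that lies over $\Sigma$ to be $E$-conjugate to an element of $\beta^{-1}(\Sigma')$.

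Taking $N=1$, we may pass to a quotient of $\Gamma$, or to a subgroup containing $\Sigma$.

**Lemma 2.** *A realization of $(\Gamma,\Sigma)$ of index $n$ and a move of index $d$ give a realization of $(\Gamma',\Sigma')$ of index $nd$.*

*Proof.* We use the twisted wreath product. Let
$$N^*=\{f:G\to N\mid f(hg)=\alpha(h)\cdot f(g)\text{ for all }h\in H,\ g\in G\},$$
with $G$ acting by $(gf)(x)=f(xg)$. Put $G'=N^*\rtimes G$. The map
$$\mathrm{ev}:N^*\rtimes H\to E,\qquad(f,h)\mapsto(f(1),\alpha(h))$$
is a surjective homomorphism. Put $H'=\mathrm{ev}^{-1}(E')$, which has index $nd$ in $G'$, and put $\alpha'=\beta\circ\mathrm{ev}$.

Let $x\in G'$ be relevant. After conjugating by an element of $G$, its image in $G$ lies in $\alpha^{-1}(\Sigma)$. Then $\mathrm{ev}(x)$ is relevant and lies over $\Sigma$, so some element of $E$ conjugates it into $\beta^{-1}(\Sigma')$. Conjugate $x$ by a lift of that element. ∎

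A permutation group is *2-homogeneous* if it is transitive on unordered pairs. If $Y$ is a finite field with $|Y|\equiv3\pmod4$, the *Paley group* $\{y\mapsto a^2y+c:a\ne0\}$ is 2-homogeneous on $Y$. It is solvable and has odd order $|Y|(|Y|-1)/2$.

**Lemma 3.** *Let $J$ be a solvable 2-homogeneous group on $Y$ whose order has no prime factor in $\Pi$. Let $B$ be a finite abelian group whose Sylow subgroups have order less than $|Y|$. Then $(B,\{1\})$ has a realization of index $|J|$.*

*Proof.* Take $G=B^Y\rtimes J$, $H=B^Y$ and $\alpha(f)=f(y_0)-f(y_1)$, where $y_0\ne y_1$. A relevant element is a function from $Y$ to one Sylow subgroup of $B$. It takes the same value at two points, and $J$ moves that pair to $\{y_0,y_1\}$. ∎

For a prime $p$, write $\mathbb Z_p$ for the $p$-adic integers. Let $W_D$ be the ring of integers of the unramified extension of $\mathbb Q_p$ of degree $D$. Let $\omega$ be a primitive $(p+1)$-st root of unity, so that $W_2=\mathbb Z_p\oplus\mathbb Z_p\omega$.

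## 4. Proof of Theorem B

Here $\Pi$ is the set of primes $\le m$, and every model has the form $(B,\{1\})$ with $B$ abelian.

Say that $B$ *covers* an abelian $p$-group $P$ if there is a finite abelian $p$-group $M$ with a $B$-action, and a surjective homomorphism $\varphi:M\to P$, such that every $B$-orbit meets $\ker\varphi$. This property is preserved when we:

- replace $P$ by a quotient;
- replace $B$ by an abelian group mapping onto it;
- take direct products of coverings for the same prime.

Suppose $B$ covers each Sylow subgroup of an abelian $\Pi$-group $B'$, using modules $M_p$. Then for any finite abelian $C$ there is a move
$$C\times B\ \longrightarrow\ C\times B'\qquad\text{of index }|B|.\tag{1}$$
Indeed, take $N=\prod_pM_p$ with $C$ acting trivially, take $E'=C\times N$, and let $\beta$ apply the covering maps. A relevant element over the identity lies in a single $M_p$, so $B$ conjugates it into the kernel of $\beta$.

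**Lemma 4.** *Write $C_r$ for the cyclic group of order $r$.*

1. *$C_{p^2-1}\times C_p\times C_{p^2}\times\dots\times C_{p^{k-1}}$ covers $C_{p^k}$.*
2. *$C_8\times C_3^2$ covers $C_3^3$.*

*Proof.* Let $R$ be either $\mathbb Z/p^k$, with $t=p$, or $\mathbb F_p[t]/(t^k)$. Put $M=R\otimes W_2=R\oplus R\omega$, and let $\varphi:M\to M/R\cong R$ be the projection. Let $B$ be the group of units generated by the $(p^2-1)$-st roots of unity and the elements $1+t^i\omega$ for $1\le i<k$.

Every nonzero element of $M$ has the form $t^v\eta$ with $\eta$ a unit. Multiplying by a root of unity makes $\eta\equiv1\pmod t$. Multiplying such an $\eta$ by $(1+t^i\omega)^a$ adds $at^i$ to its $\omega$-coordinate, modulo $t^{i+1}$. Doing this for $i=1,\dots,k-1$ in turn, we can move $\eta$ into $R$. So $B$ covers $R$.

When $R=\mathbb Z/p^k$, the order of $1+p^i\omega$ divides $p^{k-i}$. When $R=\mathbb F_3[t]/(t^3)$, both $1+t\omega$ and $1+t^2\omega$ have order $3$. ∎

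Put
$$X=C_8\times C_2\times C_3^2,\qquad|X|=144.$$
By Lemma 4(1), the factor $C_8\times C_2\times C_3$ covers $C_8$, and the remaining factor $C_3$ covers $C_2$. So $X$ covers $C_8\times C_2$. By Lemma 4(2), it also covers $C_3^3$. Hence (1) gives moves
$$X\to X\qquad\text{and}\qquad X\to X\times C_3,$$
each of index $144$.

Lemma 3, applied to the Paley group on $\mathbb F_\ell$, realizes $X$ with index $b$. By Lemma 2, $X$ is then realized with index $b\cdot144^i$ for every $i\ge0$. Applying (∗) to subgroups of $X$ of index $1$ and $12$, and then Proposition 1, proves part 1.

For part 2, repeating the second move reaches $X\times C_3^r$ for any $r$. Given enough factors $C_3$, every abelian $\Pi$-group can be reached by moves (1) of $m$-smooth index. To see this for $C_{p^k}$, use Lemma 4(1) and induct first on $p$ and then on $k$. For $p=2$ we have $p^2-1=3$, and for odd $p$ all prime factors of $p^2-1$ are less than $p$.

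So for any $m$-smooth $d$, the group $X\times C_d$ has a realization whose index is $b$ times an $m$-smooth number. Apply (∗) with $S=1$. ∎

## 5. A covering module

From now on $\Pi=\{p\}$ and $L\ge1$ is fixed. Implied constants depend only on $p$.

Let $U=\langle u_0\rangle$ be cyclic of order $p^L$, and let $U^\times$ be its set of generators. For $0\le j\le L$ and $k\ge1$, define the $U$-module
$$R(j,k)=(\mathbb Z/p^k)[x]/(x^{p^j}-1),\qquad u_0\text{ acting as }x.$$
It has order $p^{kp^j}$, but its quotient by $(u_0-1)R(j,k)$ has order only $p^k$.

**Pigeonhole groups.** For every $N\ge2$ there is a solvable 2-homogeneous group $J$ on a set $Y$ with
$$N<|Y|\le9N,\qquad|J|\le|Y|^2,\qquad p\nmid|J|,\qquad p\nmid|Y|.\tag{2}$$
For $p=2$, use the Paley group on a field of order $3^{2i+1}$. For odd $p$, use $\mathrm{AGL}_1(2^i)$ with $2^i\not\equiv1\pmod p$; at least one of any two consecutive values of $i$ qualifies.

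**Parameters.** Throughout this section, fix an even $D\ge4$ and integers
$$0\le j\le j'\le L,\qquad k\ge1,\qquad r\ge p^{j'-j}D+3.\tag{3}$$
Put
$$Z=R(j,k+L)^r,\qquad V=\big(R(j',k)\otimes W_2\big)^{D/2-1}.\tag{4}$$
Thus $V$ is a $W_2[U]$-module. As a $U$-module it is $R(j',k)^{D-2}$.

### 5.1 Local units

Write $W=W_D$ and $e=p^{j'}$. Let $F$ be a cyclic, totally ramified extension of $W[1/p]$ of degree $e$. Such a field lies inside the extension generated by the $p^{j'+2}$-th roots of unity. Let $A$ be its ring of integers and $\pi$ a uniformizer.

Choose $\sigma\in\mathrm{Gal}(F/W[1/p])$ of order $p^j$. Write $\sigma_u=\sigma^i$ when $u=u_0^i$.

**Lemma 5.** *There is a surjective homomorphism $\varepsilon:Z\to(1+\pi A)/(1+p^kA)$ such that $\varepsilon(uz)=\sigma_u\varepsilon(z)$.*

*Proof.* Let $P=1+\pi A$. This is a finitely generated module over the local ring $\mathbb Z_p[\langle\sigma\rangle]$. By Nakayama's lemma, its minimal number of generators is the dimension of the cokernel of $\sigma-1$ on $P/P^p$. This equals the dimension of the kernel. Since $P$ is a direct factor of the group $F^*$, that kernel embeds in $(F^*/F^{*p})^\sigma$.

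Let $F_0$ be the fixed field of $\sigma$, so $[F_0:\mathbb Q_p]=p^{j'-j}D$. The group of pairs $(x,y)\in F^*\times F^*$ with $\sigma x/x=y^p$ maps onto $(F^*/F^{*p})^\sigma$. For such a pair, $N_{F/F_0}(y)$ is a $p$-th root of unity, so the pairs with $N_{F/F_0}(y)=1$ form a subgroup of index at most $p$.

For a pair in that subgroup, Hilbert's Theorem 90 gives $y=\sigma w/w$, and then $x/w^p\in F_0$. Therefore
$$\big|(F^*/F^{*p})^\sigma\big|\le p\,\big|F_0^*/F_0^{*p}\big|\le p^{[F_0:\mathbb Q_p]+3}.$$
The last step uses the standard formula $|F_0^*/F_0^{*p}|=p^{[F_0:\mathbb Q_p]+1}|\mu_p(F_0)|$ [11, Ch. II, §5]. So $r$ elements generate $P$.

Taking $p$-th powers maps $1+\pi^iA$ into $1+\pi^{\min(pi,\,i+e)}A$. Hence $j'$ such steps take $P$ into $1+pA$, and $k-1$ more take it into $1+p^kA$. Thus $P/(1+p^kA)$ is an $r$-generator module over the ring $R(j,k+L)$. ∎

### 5.2 The module

Let $U'$ be a second copy of $U$. It acts trivially on $Z$, and it acts on $V$ as $U$ does. The two copies let the input $Z$ and the output $V$ carry independent actions.

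**Proposition 6.** *There exist*

- *a solvable group $K$ of order prime to $p$, with $|K|\le p^{O(Dk+L)}$ and with an action of $U\times U'$;*
- *a finite $W_2$-module $M$ with a $W_2$-linear action of $(Z\times K)\rtimes(U\times U')$;*
- *a $W_2$-linear surjection $\varphi:M\to V$ with $\varphi((u,u')f)=u'\varphi(f)$;*

*such that the following hold for every $f\in M$.*

**(a)** *Some $g\in Z\times K$ has $\varphi(gf)=0$.*

**(b)** *If $1\le h\le k$, $f\notin p^hM$ and $v\in p^hV$, then some $g\in Z\times K$ has $\varphi(gf)=v$.*

**(c)** *Some $g\in K$ fixed by $U\times U'$ has $\varphi(gf)\in(u_0-1)V$.*

*Proof.* **A second action on $A$.** The ring $A$ has $W$-basis $1,\pi,\dots,\pi^{e-1}$. Identify it, as a $W$-module only, with $W[t]/((1+t)^e-1)$, by matching $\pi^i$ with $t^i$. Let $\tau$ be the $W$-linear map of $A$ corresponding to multiplication by $1+t$.

The map $\tau-1$ sends $\pi^i$ to $\pi^{i+1}$ for $i<e-1$, and sends $\pi^{e-1}$ into $pA$. So $\tau$ preserves every ideal $\pi^iA$ and acts trivially on $\pi^iA/\pi^{i+1}A$. The same holds for $\sigma$. Indeed, $\sigma$ acts trivially on the residue field, and the residue of $\sigma\pi/\pi$ has $p$-power order and is therefore $1$.

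Put $\bar A=A/p^kA$, and let $U'$ act on it by $u_0\mapsto\tau$. As a $W[U']$-module, $\bar A\cong R(j',k)\otimes W$. Let $A_0\subset\bar A$ be the $W_2$-span of $1,\pi,\dots,\pi^{e-1}$. Then $\bar A/A_0\cong V$. Moreover, $A_0$ contains an element $p^a\pi^i$ of each valuation less than $ek$.

**The group $K$.** By Linnik's theorem [9], the least prime congruent to $1$ modulo $N\ge2$ is at most $N^{O(1)}$. Choose a prime $\ell\equiv1\pmod{p^L}$ with $\ell\le p^{O(L)}$, and an injective homomorphism $\rho:U\to\mathbb F_\ell^*$.

Choose $(J,Y)$ as in (2) with $N=p^{Dk}$. Let $\mu\subset W^*$ be the group of roots of unity of order dividing $p^D-1$. Put
$$K=\mu\times\mathbb F_\ell^3\times J.$$
An element $w=(u,u')$ acts trivially on $\mu$ and $J$, and acts on $\mathbb F_\ell^3$ by $\mathrm{diag}(1,\rho(u),\rho(u'))$. Define linear forms on $\mathbb F_\ell^3$ by
$$\xi_w(s)=s_0+\rho(u)s_1+\rho(u')s_2.$$
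Distinct $w$ give non-proportional forms, and $\xi_{w\tilde w}(s)=\xi_w(\tilde ws)$.

**The module $M$.** Let $M$ consist of the functions $f:(U\times U')\times\mathbb F_\ell\times Y\to\bar A$ such that
$$\sum_xf(w,x,y)=0\ \text{ for all }w,y,\qquad\sum_yf(w,x,y)=0\ \text{ for all }w,x.$$
If we omit one value of $x$ and one value of $y$, the remaining values of $f$ are unconstrained and determine $f$ by integer combinations. So $f\in p^hM$ exactly when all its values lie in $p^h\bar A$.

For $g=(z,\zeta,s,\kappa)\in Z\times K$, $\tilde w\in U\times U'$ and $w=(u,u')$, define
$$(gf)(w,x,y)=\zeta\,\varepsilon(uz)\,f\big(w,\ x+\xi_w(s),\ \kappa^{-1}y\big),\qquad(\tilde wf)(w,x,y)=f(w\tilde w,x,y).$$
The identity for $\xi_{w\tilde w}$ shows that this is an action of the semidirect product.

Fix distinct $y_0,y_1,y_2\in Y$, and put
$$\Phi(f)=\sum_{w=(u,u')}u'^{-1}\big(f(w,0,y_0)-f(w,0,y_1)\big),\qquad\varphi(f)=\Phi(f)+A_0.$$
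Reindexing the sum gives $\Phi((u,u')f)=u'\Phi(f)$. To see that $\Phi$ is surjective, take $f$ supported on $\{1\}\times\{0,1\}\times\{y_0,y_2\}$, with values $\pm a$ in a checkerboard pattern.

**Proof of (c).** Color $y\in Y$ by the class of $\sum_wu'^{-1}f(w,0,y)$ in $\bar A/(\tau-1)\bar A$. There are $p^{Dk}<|Y|$ colors. By 2-homogeneity, some $\kappa\in J$ gives $\kappa^{-1}y_0$ and $\kappa^{-1}y_1$ the same color. Take $g=\kappa$.

**Proof of (b).** Let $\nu<eh$ be the least valuation of a value of $f$. Choose $w_0,x_0$ such that $y\mapsto f(w_0,x_0,y)$ is nonzero modulo $\pi^{\nu+1}$. This function has sum zero and $p\nmid|Y|$, so it is nonconstant modulo $\pi^{\nu+1}$. Hence there is $\kappa\in J$ such that, with
$$d_w(x)=f(w,x,\kappa^{-1}y_0)-f(w,x,\kappa^{-1}y_1),$$
the element $d_{w_0}(x_0)$ has valuation $\nu$.

Each $d_w$ has sum zero. For $w\ne w_0$, the form $\xi_w$ takes all values equally often on the plane $\xi_{w_0}(s)=x_0$. Therefore
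$$\sum_{s:\ \xi_{w_0}(s)=x_0}\ \sum_wd_w(\xi_w(s))=\ell^2d_{w_0}(x_0).$$
So we can choose $s$ such that, with $c_w=d_w(\xi_w(s))$, the sum $c=\sum_wc_w$ has valuation exactly $\nu$. Each $c_w$ has valuation at least $\nu$.

Consider the additive map
$$\Psi:A\to\bar A,\qquad\Psi(\eta)=\sum_{w=(u,u')}u'^{-1}\big(\sigma_u(\eta)\,c_w\big).$$
Since $\sigma$ and $\tau$ act trivially on each $\pi^iA/\pi^{i+1}A$, we have
$$\Psi(\eta)\equiv\eta c\pmod{\pi^{\nu+i+1}}\qquad\text{for }\eta\in\pi^iA.$$
By successive approximation, $\Psi(A)=\pi^\nu\bar A$. Also $\Psi(\pi A)\subseteq\pi^{\nu+1}\bar A$.

Lift $v$ to $p^h\bar A$ and add an element of $A_0$ of valuation $\nu$. This gives a lift of $v$ of valuation exactly $\nu$. It therefore equals $\Psi(\eta)$ for a unit $\eta$.

By Lemma 5, $\eta\equiv\zeta\varepsilon(z)\pmod{p^k}$ for some $\zeta\in\mu$ and $z\in Z$. Then $\sigma_u(\eta)\equiv\zeta\varepsilon(uz)$ for every $u$. For $g=(z,\zeta,s,\kappa)$ we get $\Phi(gf)=\Psi(\eta)$, and so $\varphi(gf)=v$.

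**Proof of (a).** This is trivial for $f=0$. Otherwise it is (b) with $h=k$. ∎

The next lemma explains why marked elements need no help from $Z$.

**Lemma 7.** *Let $\gamma$ be a $p$-element that acts on $M\rtimes K$ as $(u,u')$, with $u'\in U^\times$. Then every $p$-element of the coset $(M\rtimes K)\gamma$ in $(M\rtimes K)\rtimes\langle\gamma\rangle$ is conjugate under $M\rtimes K$ to some $f\gamma$ with $\varphi(f)=0$.*

*Proof.* The subgroup $M\langle\gamma\rangle$ is a Sylow $p$-subgroup, and $M\rtimes K$ is transitive on its conjugates. So we may assume the element is $f\gamma$ with $f\in M$. By (c) we may also assume that $\varphi(f)\in(u_0-1)V=(u'-1)V$. Conjugating by $f'\in M$ adds $(1-u')\varphi(f')$ to $\varphi(f)$, and $\varphi$ is surjective. ∎

## 6. Conversion and amplification

The **cost** of a move or realization is the part of its index prime to $p$. Costs multiply in Lemma 2.

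For a finite $U$-module $B$, define the model
$$[B]=\big(B\rtimes U,\ \{1\}\cup U^\times\big).$$
The elements of $U^\times$ are the marked ones. Let $T=\langle\omega\rangle$, a cyclic group of order $p+1$. It acts on $M$ and $V$ by scalars, and trivially on $K$.

**Lemma 8 (conversion).** *Let $Z,V$ be as in (3) and (4). Let $(\Gamma,\Sigma)$ be a model, with homomorphisms*
$$\theta:\Gamma\twoheadrightarrow Z\rtimes U,\qquad\chi:\Gamma\to U\times T.$$
*Put $\Gamma_0=\theta^{-1}(U)$. Suppose every $\gamma\in\Sigma\setminus\{1\}$ is a $p$-element of $\Gamma_0$ with $\chi(\gamma)\in U^\times$. Then there is a move of cost $|K|$,*
$$(\Gamma,\Sigma)\ \longrightarrow\ (V\rtimes\Gamma_0,\ \Sigma),$$
*where $\Gamma_0$ acts on $V$ through $\chi$.*

*Proof.* The group $(Z\rtimes U)\times U'\times T$ acts on $M\rtimes K$. Let $\Gamma$ act through $(\theta,\chi)$, reading the first component of $\chi$ in $U'$. Put
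$$E=(M\rtimes K)\rtimes\Gamma,\qquad E'=M\rtimes\Gamma_0,\qquad\beta(f,\gamma)=(\varphi(f),\gamma).$$
The map $\beta$ is a surjective homomorphism, and the index of $E'$ is $|K||Z|$.

Lemma 7 handles the $p$-elements over $\Sigma\setminus\{1\}$. A $p$-element over $1$ is some $f\in M$. By (a), choose $z\in Z$ and $g\in K$ with $\varphi(zgf)=0$, and choose $\gamma$ with $\theta(\gamma)=z$. Conjugating $f$ by $\gamma g$ gives an element of $M$ whose image under $\varphi$ is $\chi(\gamma)\varphi(zgf)=0$. ∎

Taking $\Gamma=Z\rtimes U$, with $\chi$ the projection to $U$ and $j'=j+1$, gives
$$\big[R(j,k+L)^{pD+3}\big]\ \longrightarrow\ \big[R(j+1,k)^{D-2}\big].\tag{5}$$
This raises $j$, but divides the number of summands by about $p$. The next two lemmas restore that number.

In them we always take $j'=j$. For $r\ge7$, let $r^-$ be the largest even integer at most $r-5$, so that $r^-\ge r-6$. With $D=r^-+2$, the modules in (4) are $Z=R(j,k+L)^r$ and $V\cong R(j,k)^{r^-}$.

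Define one more model,
$$[B]^{\mathrm{cyc}}=\big(B^{p+1}\rtimes(U\times T),\ \{1\}\cup U^\times\big),$$
in which $T$ cyclically permutes the $p+1$ copies of $B$.

**Lemma 9.** *For $r\ge7$, there is a sequence of $O(1)$ moves, of total cost $p^{O(rk+L)}$, from $[R(j,k+L)^{(p+1)r}]$ to $[R(j,k)^{r^-}]^{\mathrm{cyc}}$.*

*Proof.* First adjoin $T$ as a direct factor. This is a move of index $1$, because $p$-elements have trivial $T$-component.

Split the module into copies $Z_0,\dots,Z_p$ of $R(j,k+L)^r$. Convert them one at a time by Lemma 8. For $Z_i$, let $\theta$ be the projection to $Z_i\rtimes U$, and let $\chi$ send an element with image $(u,t)\in U\times T$ to $(u,t^i)$.

This replaces $Z_i$ by a copy $V_i$ of $V$ on which $t\in T$ acts as the scalar $t^i$. Since $|T|$ is a unit in $W_2$, the module $W_2[T]$ is the direct sum of the $p+1$ characters of $T$. Hence
$$\bigoplus_{i=0}^pV_i\cong V\otimes_{W_2}W_2[T],$$
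with $T$ acting on the second factor. This is $V^{p+1}$ with the cyclic action. ∎

The next lemma is where the gain occurs. One of the $p+1$ copies is spent on marking, and each of the other $p$ copies is used twice.

**Lemma 10 (amplification).** *For $r\ge13$, there is a sequence of $O(1)$ moves, of total cost $p^{O(r(k+L))}$, from $[R(j,k+3L)^r]^{\mathrm{cyc}}$ to $[R(j,k)^{p(2r-18)}]$.*

*Proof.* Apply Proposition 6 with
$$Z=R(j,k+3L)^r,\qquad V\cong R(j,k+2L)^{r^-}.$$
Let $U$ act on $Q=M\rtimes(Z\times K)$ through the diagonal $u\mapsto(u,u)$. Put $h=k+L$, and define
$$\bar M=M/p^hM,\qquad\bar V=V/p^hV\cong R(j,k+L)^{r^-},\qquad\bar Q=\bar M\rtimes(Z\times K).$$
Let $\bar\varphi:\bar M\to\bar V$ be the induced surjection.

In one summand of $V$, take the element
$$d=p^h(1+x+\dots+x^{p^j-1}).$$
It lies in $p^hV$, is fixed by $U$, and has order $p^L$.

**Step 1: first use of $Z$, and marking.** Adjoin $N=(M\rtimes K)^{p+1}$, with $T$ permuting the factors. This gives
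$$E=Q^{p+1}\rtimes(U\times T).$$
Take the subgroup
$$E'=\big(\varphi^{-1}\langle d\rangle\times Q^p\big)\rtimes U.$$
The part of its index prime to $p$ is $(p+1)|K|$. Put $\Gamma_1=(\bar Q^p\rtimes U)\times U$, and define $\beta:E'\to\Gamma_1$ by
$$\beta(f_0,q_1,\dots,q_p;u)=\big((\bar q_1,\dots,\bar q_p;u),\ u\,u_0^\lambda\big),\qquad\text{where }\varphi(f_0)=\lambda d.$$
This is well defined because $d$ has order $p^L$. It is a homomorphism because $U$ fixes $d$, and it is surjective. Put
$$\Sigma_1=\{1\}\ \cup\ \Big(\big((\ker\bar\varphi)^p\rtimes U\big)\times U^\times\Big).$$

We check that this is a move to $(\Gamma_1,\Sigma_1)$. A $p$-element of $E$ over $1$ is a tuple $(f_0,\dots,f_p)\in M^{p+1}$. There are three cases in all.

- *The element lies over $1$, and every $f_i$ lies in $p^hM$.* Use (a) in coordinate $0$ to make $\varphi(f_0)=0$. The image under $\beta$ is then the identity.
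- *The element lies over $1$, and some $f_i$ lies outside $p^hM$.* Conjugate by $T$ so that $f_0\notin p^hM$. Use (b) to make $\varphi(f_0)=d$, and use (a) to make $\varphi(f_i)=0$ for $i\ge1$. The image has last coordinate $u_0$, and lies in $\Sigma_1$.
- *The element lies over $u\in U^\times$.* Apply Lemma 7 in each coordinate. The element becomes $(f_0,\dots,f_p;u)$ with every $\varphi(f_i)=0$. The image has last coordinate $u$, and lies in $\Sigma_1$.

For the rest of the proof, $\chi$ is the projection to the last factor $U$.

**Step 2: second use of $Z$.** Each of the $p$ factors $\bar Q$ gives a projection $\theta:\Gamma_1\to Z\rtimes U$, where $U$ is the first of the two copies. Every element of $\Sigma_1\setminus\{1\}$ is a $p$-element, has trivial $Z$-components, and has $\chi$-value in $U^\times$. So Lemma 8 converts the $p$ copies of $Z$ in turn. We obtain the group
$$\big((\bar M\rtimes K)^p\rtimes U\big)\times\big(V'^{\,p}\rtimes U\big),\qquad V'\cong R(j,k+2L)^{r^-},$$
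with the same set $\Sigma_1$.

**Step 3: collecting the first output.** Pass to the subgroup with trivial $K$-components. It contains $\Sigma_1$ and has index $|K|^p$. Then apply $\bar\varphi$ to each copy of $\bar M$. The resulting model is
$$\Big((\bar V^p\rtimes U)\times(V'^{\,p}\rtimes U),\ \ \{1\}\cup(U\times U^\times)\Big).$$

**Step 4: matching the two actions.** Convert each of the $p$ copies of $\bar V$ by Lemma 8. Here $\theta$ is the projection to that copy together with the first $U$, and $\chi$ is as before. Each copy is replaced by $V''\cong R(j,k)^{(r^-)^-}$, on which only the last $U$ acts.

The first $U$ is now a direct factor. Factoring it out gives the model $[V'^{\,p}\oplus V''^{\,p}]$. Since $r^-+(r^-)^-\ge2r-18$, this module has $R(j,k)^{p(2r-18)}$ as a quotient.

We used $O(1)$ moves, and Proposition 6 bounds the cost of each by $p^{O(r(k+L))}$. ∎

## 7. Proof of Theorem A

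Put $N_0=400p$. Given $N\ge N_0$, let $r=\lfloor N/(p+1)\rfloor$. Discard surplus summands, and then apply Lemmas 9 and 10. This gives a *round*
$$\big[R(j,k+4L)^N\big]\ \longrightarrow\ \big[R(j,k)^{N'}\big],\qquad N'=p(2r^--18).$$
Here
$$2N\ \ge\ N'\ \ge\ \frac{2p}{p+1}N-32p\ \ge\ \frac43N-32p\ \ge\ \frac54N.$$

Let $t=\lceil\log_{5/4}(2p)\rceil$. Starting from $N_0$ summands, $t$ rounds produce at least $2pN_0\ge p(N_0+2)+3$ summands. The number of summands never exceeds $2^tN_0=O(1)$. Discard the surplus and apply (5) with $D=N_0+2$. For every $j<L$ and $k\ge1$ we obtain
$$\big[R(j,\ k+(4t+1)L)^{N_0}\big]\ \longrightarrow\ \big[R(j+1,k)^{N_0}\big]\tag{6}$$
by a sequence of moves of total cost $p^{O(k+L)}$.

Put $k_0=(4t+1)L^2+1$. The group of the model $[R(0,k_0)^{N_0}]$ is abelian, of order $p^{O(L^2)}$. By Lemma 3 and (2), this model has a realization of cost $p^{O(L^2)}$.

Apply (6) for $j=0,\dots,L-1$. Each of the $L$ stages costs $p^{O(L^2)}$. By Lemma 2, the model $[R(L,1)^{N_0}]$ has a realization of cost $b\le p^{O(L^3)}$.

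Finally apply (∗) with $S=U$, which has index $p^{N_0p^L}$ in the group of this model. We obtain a solvable transitive group of degree $p^ab$, with $a\ge p^L$, that has no derangement of $p$-power order. In particular $I_p(b)>p^L$.

To ensure that $b\to\infty$ with $L$, take the product action with a regular cyclic group of order $(p+1)^L$. This introduces no new $p$-elements and preserves the bound $b\le p^{O(L^3)}$. Hence $I_p(b)\ge\exp(c(\log b)^{1/3})$ for infinitely many $b$. ∎

Each stage of this construction adds a factor prime to $p$ to the degree, which is why it does not refute Isbell's conjecture. It does show that any proof of the conjecture must allow a threshold larger than every power of $\log b$. Theorem B shows that the conjecture cannot be extended from one prime to two primes at once.

## References

1. L. Bartholdi, W. Hann-Caruthers, M. Josyula, O. Tamuz and L. Yariv, Equitable voting rules, *Econometrica* 89 (2021), 563–589.
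2. P. J. Cameron, D. Ellis and W. Raynaud, Smallest cyclically covering subspaces of $\mathbb F_q^n$, and lower bounds in Isbell's conjecture, *European J. Combin.* 81 (2019); arXiv:1810.03485.
3. P. J. Cameron, P. Frankl and W. M. Kantor, Intersecting families of finite sets and fixed-point-free 2-elements, *European J. Combin.* 10 (1989), 149–160.
4. M. Dhar, K. Mittal and C. Thomas, Existence of fair resolute voting rules, arXiv:2602.13894 (2026).
5. B. Fein, W. M. Kantor and M. Schacher, Relative Brauer groups II, *J. Reine Angew. Math.* 328 (1981), 39–57.
6. S. Harper, Permutation groups, derangements and connections, arXiv:2611.21894 (2026).
7. J. R. Isbell, Homogeneous games II, *Proc. Amer. Math. Soc.* 11 (1960), 159–161.
8. S. Kivinen, Equitable, neutral, and efficient voting rules, *J. Math. Econom.* (2024).
9. Yu. V. Linnik, On the least prime in an arithmetic progression I, II, *Mat. Sbornik* 15 (1944).
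10. H. Moulin, *The Strategy of Social Choice*, North-Holland, 1983.
11. J. Neukirch, *Algebraic Number Theory*, Springer, 1999.
12. P. Spiga, PhD thesis, Queen Mary, University of London, 2004. The bound is quoted here from [2].
13. L. Xia, Most equitable voting rules, *Proc. 24th ACM Conference on Economics and Computation* (2023); arXiv:2205.14838.
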